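# Fully Dynamic Tokenization with Optimal Update Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The tokenizers of most large language models isolate special tokens, split the remaining text with a regular expression, and apply byte-pair encoding (BPE). Recent algorithms (Jiang and Gong, ICML 2026; Dalirrooyfard and Ye, 2026) tokenize text while it is being appended. However, text is also edited, excerpted and reassembled, and one edit can move every token boundary after it.

We determine the cost of tokenization under these operations, up to subpolynomial factors. Let $t$ be the length of the longest token and $N$ the size of the instance. For every fixed pretokenizer and every merge list, we support edits, cuts and pastes at arbitrary positions in $t\cdot N^{o(1)}$ amortized time. A query gives random access to the exact tokenization of any concatenation of $k$ substrings in $k\cdot N^{o(1)}$ amortized time. The factor $t$ is necessary under the Strong Exponential Time Hypothesis. We also maintain an explicit token list in polylogarithmic time per rewritten token.

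The main ingredient is a structure theorem. The surrounding text can act on a stretch of BPE input in about $t^2$ ways, but outside a few exceptional places only $t^{1+o(1)}$ local outcomes are possible.

## 1 Introduction

BPE [SHB16] turns text into the tokens that a language model reads. It is now well understood for text that grows at its right end. Jiang and Gong [JG26] maintain the BPE of every prefix in $O(\log^2 t)$ time per letter, and Verma and Ying [VY26] improve this to $O(\log t)$. Mamouras, Li and Yang [MLY26] stream BPE with bounded delay. Dalirrooyfard and Ye [DY26] stream the whole pipeline in near-linear time.

The common aim of these works is to avoid tokenizing the same text twice. Appending is only one way in which text is reused. A file is edited in the middle, an agent drops part of its history, and a prompt is assembled from stored excerpts. In each case the old tokens may be useless. Under the single rule $(a,a)$, prepending one letter to $a^n$ moves every token boundary. Berglund and van der Merwe [BM23] observed such unbounded ripples, and Nidhögg [Nid26a] shows that the merge lists of GPT-2, CL100K, O200K and Llama 3 all have them. This leads to the following question.

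> *How fast can exact tokenization be maintained when the text changes anywhere?*

### 1.1 Formalizing Dynamic Tokenization

We use the model of [DY26], in which
$$\mathrm{Tok}(x)=\mathrm{Merge}(\mathrm{Split}(\mathrm{Seg}(x;S^*);R);M).$$

1. $\mathrm{Seg}$ scans $x$ and isolates the longest special token of $S^*$ that starts at the current position, whenever there is one.
2. $\mathrm{Split}$ divides each remaining segment into pretokens by repeatedly removing the longest prefix that matches $R$. Every single letter matches $R$.
3. $\mathrm{Merge}$ applies the $m$ rules of $M$ to each pretoken in order, each in one left-to-right pass.

As in their upper bounds, the alphabet $\Sigma$, the set $S^*$ and the expression $R$ are constants. The parameters are $m$ and the length $t$ of the longest token, special tokens included.

A *dynamic tokenizer* stores a collection of strings and supports three operations.

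1. **Load** adds a string.
2. **Update** joins two stored strings, or breaks one into a prefix and a suffix. Inserting, deleting or substituting a letter takes $O(1)$ updates and single-letter loads.
3. **Query** receives the endpoints of substrings $x_1,\dots,x_k$ of stored strings and returns a *handle* to $\mathrm{Tok}(x_1\cdots x_k)$.

A handle reports the number of tokens, the token with a given index, or the token covering a given position, each in $\tilde O(1)$ time.

Let $n$ be the total length loaded, $U$ the number of updates, and $Q$ the total number of substrings in queries. Let $N$ be a known upper bound on $m+t+n+U+Q$. We work on a word RAM, and $\tilde O$ hides factors polylogarithmic in $N$.

### 1.2 Our Contributions

Our first result shows that the logarithmic dependence on $t$ achieved for appends does not extend to edits.

**Theorem 1.1 (Hardness of Dynamic Tokenization).** *Fix $\varepsilon>0$. Under the Strong Exponential Time Hypothesis (SETH), no algorithm handles $U$ letter substitutions and $Q$ token counts on a string of length $n_0$ in total time*
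$$\mathrm{poly}(m,t,n_0)+(U+Q)\,t^{1-\varepsilon}N^{o(1)}.$$
*This holds even for $|\Sigma|=3$, $S^*=\emptyset$ and $R=\Sigma^*$.*

The hard edits rewrite many tokens, so one may still hope to pay only for what changes. Let $\Delta$ be the least number such that an edit can be carried out by replacing a run of at most $\Delta$ tokens at the edited position with at most $\Delta$ tokens. Tokenizing this run letter by letter takes $\tilde O(t\Delta)$ time. We remove the factor $t$.

**Theorem 1.2 (Explicit Dynamic Tokenization).** *After $\tilde O(m)\,\mathrm{poly}(t)$ preprocessing of $M$ and $\tilde O(|x|)$ initialization, the list $\mathrm{Tok}(x)$ can be maintained under insertions and deletions of letters in $\tilde O(1+\Delta)$ worst-case time per edit.*

However, $\Delta$ can be linear in $|x|$. Our main result matches Theorem 1.1 no matter how many tokens change.

**Theorem 1.3 (Optimal Dynamic Tokenization).** *There is a dynamic tokenizer with $\tilde O(m)\,\mathrm{poly}(t)$ preprocessing and total time*
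$$(n+tU+Q)\cdot 2^{O(\log^{2/3}N\,\log\log N)}=(n+tU+Q)\,N^{o(1)}.$$

Both algorithms always answer correctly. They draw one random permutation during preprocessing. With probability at least $1-1/N$, the time bounds then hold for all operation sequences at once, including adaptive ones.

**Remark 1.4.** Theorem 1.3 is useful even without updates. Given a stream, load each aligned block of $2^g$ letters when it is complete, for every $g$. Any window of the stream is a concatenation of $O(\log N)$ such blocks. Hence we can tokenize arbitrary windows in $N^{o(1)}$ amortized time per arriving letter and per query.

**Related Work.** Retokenizing a growing window around a change goes back to [BM23]. TokTier [ZC26] splices a retokenized window into cached tokens when a certificate allows it. The `bpe` library [AN24] offers token counts of substrings, which are fast when ripples are short. The classical method for dynamic regular properties [FMS97] handles long ripples, with a cost per edit polynomial in both $m$ and $t$. We know of no earlier lower bound in terms of $t$. Zero-delay online BPE, left open in [DY26], is solved in polynomial time in [Nid26a].

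Our results are theoretical. The bound of Theorem 1.3 is amortized, and we have not optimized the polynomial in the preprocessing time or the dependence on $R$.

## 2 Technical Overview

Following [DY26], we view BPE as a process that deletes the cuts between letters. While a cut is alive, its two sides evolve independently.

**Hardness.** Place a run of filler letters between two tokens. The left token absorbs $q$ fillers, and the right token absorbs the rest and thereby learns $q$. In this way BPE simulates an automaton with about $t$ states on an editable input, which suffices to encode satisfiability.

**Stitching.** We divide the text into *cells* of length $O(t)$ that no token can cover. Each cell has a *pivot*, its alive cut of least random priority. Until some pivot dies, the text between consecutive pivots evolves alone. Each pivot changes only $O(\log N)$ times. Thus we can tokenize a long string by asking $O(\log N)$ questions about each of its parts. This yields Theorem 1.2.

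**Limitations of Tabulation.** Next, we arrange the cells in a tree and cache the answers at each node. A question names one cut in the node's first cell and one in its last cell, so there can be $\Theta(t^2)$ questions. Refilling the caches after an update could therefore cost $t^2$.

**Few Histories.** We prove that far fewer questions arise. The influence of the left endpoint spreads to the right over time, and that of the right endpoint spreads to the left. After rounding, we need to follow only $O(\log t)$ fronts in each direction, and they cross in $O(\log^2t)$ places.

Elsewhere, information arrives from one side at a time. Different outcomes of such an arrival keep disjoint sets of cuts alive, so they compete for the $O(t)$ cuts of a cell. This argument loses a logarithmic factor per arrival, which is too much over $\log t$ arrivals. A second argument handles many small arrivals at once, because two outcomes can overlap in only one cell. Alternating the two arguments gives $t^{1+o(1)}$ outcomes.

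**Organization.** Section 3 collects the basic tools. Section 4 proves Theorems 1.1 and 1.2. Section 5 proves the structure theorem and Theorem 1.3. Appendix A contains two omitted proofs.

## 3 Preliminaries

Each rule of $M$ merges two tokens, each of which is a letter or the result of an earlier rule. As in [JG26, DY26], we assume that $M$ is *canonical*: BPE maps the string of each token to that token. We identify tokens with their strings.

**The Cut Process.** A string $w$ has cuts $0,\dots,|w|$, and $w[i:j]$ is the text between cuts $i$ and $j$. Initially all cuts are alive, and the current tokens lie between consecutive alive cuts.

A *step* is a pair (rule, cut). Steps are ordered lexicographically and numbered $1,\dots,T$. At step $(r,p)$, an alive interior cut $p$ dies if the two tokens beside it form rule $r$. This is exactly BPE. Time $\theta$ is the moment after step $\theta$, and nothing changes after time $T$.

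All substrings of $w$ use the same clock. Let $P_\theta(i,j)$ be the set of cuts alive at time $\theta$ when $w[i:j]$ is processed alone. It always contains $i$ and $j$. Write $P(i,j)=P_T(i,j)$.

The next lemma is a timed form of the known consistency property of BPE [BM23, AN24, DY26].

**Lemma 3.1 (Gluing).** *Let $p_0<\dots<p_d$ be cuts. For $0<k<d$, let $\theta_k$ be the step at which $p_k$ dies in $w[p_{k-1}:p_{k+1}]$, or $\infty$ if it survives. Let $\theta^*=\min_k\theta_k$. Then*
$$P_\theta(p_0,p_d)=\bigcup_k P_\theta(p_{k-1},p_k)\qquad\text{for all }\theta<\theta^*.$$
*If $\theta^*=\theta_k<\infty$, then $p_k$ dies in $w[p_0:p_d]$ at step $\theta^*$.*

*Proof.* A step depends only on one cut and the two tokens beside it. By induction on time, each part evolves as it does alone for as long as all $p_k$ are alive. During this period $p_k$ sees the current last token of the part on its left and the current first token of the part on its right. It sees the same tokens in $w[p_{k-1}:p_{k+1}]$, so it behaves identically in both strings. ∎

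Applying the lemma to the cuts $i,a,b,j$, and to the ends of a sequence of tokens, gives the following.

**Corollary 3.2.**

- (a) *If $a<b$ lie in $P_\theta(i,j)$, then $P_{\theta'}(i,j)\cap[a,b]=P_{\theta'}(a,b)$ for all $\theta'\le\theta$.*
- (b) *For $i\le a<b\le j$, we have $a,b\in P_\theta(i,j)$ if and only if $a\in P_\theta(i,b)$ and $b\in P_\theta(a,j)$.*
- (c) *A token sequence is the BPE of its concatenation if and only if this holds for each pair of neighbors.*

**Labels.** We move the first two stages of the pipeline into the alphabet.

**Lemma 3.3 (Labelling).** *There are a morphism $\eta$ from $\Sigma^*$ onto a monoid of constant size, a function $\mathrm{lab}$, and a canonical merge list $\hat M$ with $O(m)$ rules that have the following property. Replace each letter $a$ of $x=uav$ by its labelled copy $\mathrm{lab}(\eta(u),a,\eta(v))$. Then applying $\hat M$ and erasing the labels gives $\mathrm{Tok}(x)$. Each token of $\hat M$ is a labelled copy of a token of $M$ or of a prefix of a special token.*

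From now on, the cut process refers to $\hat M$ on labelled text. The labels of a substring depend only on that substring and its *environment*, the pair of $\eta$-values of the text before and after it. There are $O(1)$ environments.

**Fragments and Pieces.** A *fragment* is a nonempty substring of a token of $M$ or of a special token. Letters count as tokens. A *piece* is a fragment labelled in some environment, or a nonempty substring of a token of $\hat M$. There are $O(mt^2)$ fragments and pieces, so each has a one-word name.

**Lemma 3.4 (Local Queries).** *After $\tilde O(m)\,\mathrm{poly}(t)$ preprocessing, each of the following takes $\tilde O(1)$ time.*

1. *Name a substring of a fragment or piece, label a fragment, or test whether two fragments concatenate to a fragment and name the result.*
2. *Given $w$ as a concatenation of $O(1)$ pieces, divide it into $O(1)$ pieces at cuts of $P(0,|w|)$.*

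We also tabulate the entire process on each piece. By item 2 and Corollary 3.2(a), on any concatenation of $O(1)$ pieces we can then find the death step of a cut, or build a handle, in $\tilde O(1)$ time.

**Cells.** A *cell* is a concatenation of at most three fragments that is not itself a fragment. Its *column* is the set of cuts strictly inside it. No token contains a cell. Hence, if a cell lies within $w[i:j]$, its column meets $P(i,j)$.

**Claim 3.5.** *A concatenation of $k$ fragments that is not a fragment can be divided into $O(k)$ cells in $\tilde O(k)$ time.*

*Proof.* Scan the fragments. Add each one to the current block if the result is a fragment, and otherwise start a new block. There are at least two blocks, and no two consecutive blocks form a fragment. Group the blocks in twos and threes. ∎

## 4 Dynamic Tokenization

### 4.1 Hardness

SETH states that for every $\delta>0$ there is a $k$ such that $k$-SAT on $\nu$ variables has no randomized algorithm with running time $O(2^{(1-\delta)\nu})$. We first show that BPE can run an automaton.

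**Lemma 4.1.** *Consider a DFA with $d$ states and alphabet $\Gamma$, and an input length $\ell$. Let $b=\lceil\log_2(2d\ell|\Gamma|)\rceil$. In polynomial time one can build a canonical merge list over three letters with $t=O(db)$, and a text for any start state and input word, such that:*

1. *the number of tokens of the text determines the final state;*
2. *changing the start state or one input letter takes $O(b)$ substitutions.*

*Proof.* Let the states be $0,\dots,d-1$, and write $q\cdot\gamma$ for a transition. We begin with a large alphabet. It has heads $h_{0,q}$ for all states $q$, heads $h_{k,\gamma}$ for $1\le k\le\ell$ and $\gamma\in\Gamma$, and distinct fillers $G_k=g_{k,1}\cdots g_{k,d}$ for $0\le k\le\ell$. The text for start state $q_0$ and input $\gamma_1\cdots\gamma_\ell$ is
$$h_{0,q_0}\,G_0\,h_{1,\gamma_1}\,G_1\cdots h_{\ell,\gamma_\ell}\,G_\ell .$$
The rules come in rounds $0,\dots,\ell$. Round $0$ has the rules $(h_{0,q}G_0[0:y-1],\ g_{0,y})$ for each $q$ and $y=1,\dots,q$. Round $k\ge1$ has two groups, in this order:

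- $(g_{k-1,y},\ G_{k-1}[y:d]\,h_{k,\gamma})$ for each $\gamma$ and $y=d,\dots,1$;
- $(G_{k-1}[q:d]\,h_{k,\gamma}\,G_k[0:y-1],\ g_{k,y})$ for each $\gamma$, each $q$, and $y=1,\dots,q\cdot\gamma$.

Let $q_k=q_{k-1}\cdot\gamma_k$. We claim that after round $k$, head $k$ has absorbed exactly the first $q_k$ letters of $G_k$. This is clear for $k=0$. In round $k$, the first group lets head $k$ absorb the remaining fillers $G_{k-1}[q_{k-1}:d]$ and nothing more. The second group then applies only with $q=q_{k-1}$, which proves the claim.

The final number of tokens is therefore $\ell+1+d-q_\ell$. Tokens have length at most $2d$. On its own string each token is rebuilt by the same rules, so the list is canonical.

Finally, encode each symbol as $\#$ followed by a binary code of a fixed length $O(b)$. Begin the merge list with the rules $(\#u,0)$ and $(\#u,1)$ for all shorter bit strings $u$, in order of length. These rules turn each codeword into one token, and the process continues as above. ∎

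*Proof of Theorem 1.1.* We use an unbalanced split of the variables as in [AV14], and branching programs as in [AHVW16]. A width-5 branching program is a sequence of instructions. Each reads one variable and accordingly applies one of two maps to a state in $\{1,\dots,5\}$. A CNF formula has such a program of linear length. In fact every Boolean formula has one of polynomial length [Bar89], so the reduction applies to formula satisfiability as well.

Take a program of length $\mathrm{poly}(\nu)$ on $\nu$ variables. Fix a small $\delta>0$, and write assignments as $(u,v,z)$, where $u$ and $v$ have $\lfloor\delta\nu\rfloor$ bits each.

The DFA stores $u$, a program state and a flag, so $d=O(2^{\delta\nu})$. On a letter (instruction, bit), it executes the instruction. It takes the value of the variable from $u$ if the variable belongs to $u$, and from the given bit otherwise. On a separator letter, it raises the flag if the program state is accepting, and then resets the program state.

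For each $z$, the input word lists, for every $v$, all instructions with their bits from $(v,z)$, followed by a separator. Its length is $2^{\delta\nu}\mathrm{poly}(\nu)$. Started with $u$, the DFA raises its flag exactly when some $(u,v,z)$ is satisfying.

Apply Lemma 4.1. For each $z$, rewrite the input word. Then, for each $u$, change the start state and count the tokens. This decides satisfiability with $2^{(1-\delta)\nu}\mathrm{poly}(\nu)$ operations, where $t\le2^{\delta\nu}\mathrm{poly}(\nu)$ and $N=2^{O(\nu)}$. The assumed algorithm takes total time
$$2^{O(\delta\nu)}\mathrm{poly}(\nu)+2^{(1-\varepsilon\delta)\nu+o(\nu)}.$$
For a small enough $\delta$, which does not depend on the clause width, this contradicts SETH. ∎

### 4.2 Dynamic Tokenization via Stitching

Draw a uniformly random permutation of $\{1,\dots,3t\}$. A cut at distance $o$ from the start of its cell receives the $o$-th value as its *priority*. If a cell lies within the string being processed, its *pivot* at time $\theta$ is the alive cut of least priority in its column.

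**Claim 4.2.** *With probability at least $1-1/N$, the pivot of every cell in every labelled string changes $O(\log N)$ times.*

*Proof.* Order the cuts of the column by death step, and put the survivors last, from left to right. Every pivot has lower priority than all later cuts in this order. For a fixed order, the number of such cuts is a sum of independent indicators with means $1,\frac12,\frac13,\dots$. By a Chernoff bound, for any constant $c$ it is $O(\log N)$ with probability $1-N^{-c}$.

Take the nearest surviving cuts that enclose the cell. By Corollary 3.2(a), the order is determined by the text between them and the location of the cell in it. This text consists of at most five pieces. Hence there are only $(mt)^{O(1)}$ possible orders, and a union bound applies. ∎

We assume this event from now on. For each piece and each placement of a cell relative to it, we tabulate the successive alive cuts of least priority in their overlap. Pivots in a concatenation of $O(1)$ pieces can then be found in $\tilde O(1)$ time.

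When tokenizing a whole string, we add an empty *sentinel* cell at each end. Its column is the single cut at that end.

A *span* is a run of at least two consecutive cells, and a *leaf* is a span of exactly two. A *request* to a span consists of an environment and cuts $i$ and $j$ in its first and last columns. The *answer* consists of:

- a handle to the BPE of $w[i:j]$;
- a cut of $P(i,j)$ in the second column;
- a cut of $P(i,j)$ in the second-to-last column.

For a leaf these two cuts are $j$ and $i$, and Lemma 3.4 answers the request in $\tilde O(1)$ time.

Suppose a span is covered by *children* $v_0,\dots,v_{d-1}$, which are spans such that consecutive ones share exactly one cell. Let $C_k$ and $C_{k+1}$ be the first and last columns of $v_k$.

> **Stitch$(i,j)$**
>
> 1. Set $p_0=i$ and $p_d=j$. For $0<k<d$, let $p_k$ be the cut of least priority in $C_k$.
> 2. Request $(p_k,p_{k+1})$ from each $v_k$. For $0<k<d$, the two adjacent answers give cuts $a_k$ and $b_k$ in the cells immediately before and after the cell of $C_k$. Compute the step $\theta_k$ at which $p_k$ dies in $w[a_k:b_k]$.
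> 3. While $\min_k\theta_k<\infty$, take the minimizing $k$. Replace $p_k$ by the cut of least priority in $C_k\cap P_{\theta_k}(a_k,b_k)$. Make new requests to $v_{k-1}$ and $v_k$, and update $a,b,\theta$ at the indices $k-1,k,k+1$.
> 4. Combine the current answers of the children.

In Step 4, the handle stores pointers to the children's handles, with prefix sums of their lengths and token counts. The two cuts come from the first and last child.

**Lemma 4.3 (Stitching).** *Stitch answers the request. It makes $O(\log N)$ requests to each child and uses $\tilde O(d)$ further time. For $0<k<d-1$, each request to $v_k$ consists of the pivots of $C_k$ and $C_{k+1}$ at a common time in the process on $w[i:j]$.*

*Proof.* The cut $a_k$ survives in $w[p_{k-1}:p_k]$, and $b_k$ survives in $w[p_k:p_{k+1}]$. Apply Lemma 3.1 to $p_{k-1},a_k,p_k,b_k,p_{k+1}$. It shows that $p_k$ dies in $w[p_{k-1}:p_{k+1}]$ exactly at step $\theta_k$, and that $a_k$ and $b_k$ are still alive then.

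We maintain the invariant that $p_1,\dots,p_{d-1}$ are the true pivots at some time. This holds initially for time $0$. By Lemma 3.1, the first of them to die in $w[i:j]$ is the $p_k$ chosen in Step 3, and it dies at step $\theta_k$. At that time $p_{k-1},a_k,b_k,p_{k+1}$ are alive. By Corollary 3.2(a), the replacement is the true new pivot, so the invariant holds for time $\theta_k$.

When the loop ends, all $p_k$ survive, and the output on $w[i:j]$ is the concatenation of the children's outputs. By Claim 4.2, each $p_k$ changes $O(\log N)$ times. Each $w[a_k:b_k]$ consists of at most nine pieces, so with a heap each iteration takes $\tilde O(1)$ time. ∎

**Corollary 4.4.** *Given $k$ fragments and an environment, a handle to the BPE of their labelled concatenation can be computed in $\tilde O(k)$ time.*

*Proof.* If the concatenation is a fragment, use the tables. Otherwise apply Claim 3.5, add sentinels, and run Stitch with all leaves as children. Prefix and suffix products of $\eta$-values give their environments. ∎

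*Proof of Theorem 1.2.* Store the tokens, as fragments, in a balanced binary tree. Each node stores the length and $\eta$-value of its text. For each environment, it also stores its first and last labelled fragments and a *validity bit*. The bit says that all its labelled fragments are tokens of $\hat M$, and that each pair of neighbors is the BPE of its concatenation.

These values follow from those of the children in $\tilde O(1)$ time. By Corollary 3.2(c), the bit at the root, in the environment of the whole string, tells whether the stored list is $\mathrm{Tok}(x)$. Corollary 4.4 builds the initial list.

After an edit, try $g=1,2,4,\dots$. Take the old token at the edit and $g+1$ old tokens on each side, as far as they exist. The edited text of this window consists of $O(g)$ fragments, and the tree gives its environment. Tokenize it by Corollary 4.4. If the result has at most $6g$ tokens, put them in place of the window and read the bit at the root. Stop if the list is valid, and otherwise undo the replacement.

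A trial takes $\tilde O(g)$ time. Once $g\ge\Delta$, the window contains all changes and its ends survive in the new text. By Corollary 3.2(a), the trial then computes the correct tokens. There are at most $2g+3+\Delta\le6g$ of them, so the trial succeeds. ∎

## 5 Optimal Update Time Beyond Tabulation

### 5.1 Few Histories

The following theorem holds for every merge list and every string. Recall from Corollary 3.2(a) that two surviving cuts determine the whole history of the text between them.

**Theorem 5.1 (Few Histories).** *Let $C_0,\dots,C_d$ be nonempty sets of at most $c$ cuts of $w$, each lying entirely to the left of the next. Call a pair $(i,j)\in C_0\times C_d$ a context, and suppose that $P(i,j)$ meets every $C_k$ for every context. For an integer $s\ge2$, put*
$$\lambda=\lfloor\log_2c\rfloor+1,\qquad F=(4\lambda^3)^{\lfloor\log_sc\rfloor+1},\qquad \kappa=15s^2\lambda^2 .$$
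*Then there are sets $E_0,\dots,E_{d-1}$ of pairs of cuts such that:*

1. *every $(a,b)\in E_k$ has $a<\min C_k$ and $b>\max C_{k+1}$;*
2. *$\sum_k|E_k|\le F\sum_k|C_k|$;*
3. *for every context $(i,j)$ and all but $\kappa$ indices $k$, both cuts of some pair in $E_k$ lie in $P(i,j)$.*

The rest of this subsection proves the theorem.

**Measuring Influence.** Fix a context $(i,j)$, and let $z_k=\max C_k$. For $0\le k<d$, the $k$-th *straddling token* at time $\theta$ lies between the consecutive alive cuts $a\le z_k<b$. Note that $b\le z_{k+1}$, since $C_{k+1}$ has an alive cut. Define
$$A_\theta(k)=\{i'\in C_0:\ P_\theta(i',j)\cap P_\theta(i,j)\text{ contains a cut}\le z_k\},$$
$$B_\theta(k)=\{j'\in C_d:\ P_\theta(i,j')\cap P_\theta(i,j)\text{ contains a cut}> z_k\}.$$
Informally, these are the endpoints that position $k$ cannot yet tell apart from $i$ and $j$. They contain $i$ and $j$ respectively. Their *levels* are $\alpha_\theta(k)=\lfloor\log_2|A_\theta(k)|\rfloor$ and $\beta_\theta(k)=\lfloor\log_2|B_\theta(k)|\rfloor$. Each level takes at most $\lambda$ values.

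**Claim 5.2.**

1. *Both sets shrink as $\theta$ grows. As $k$ grows, $A_\theta(k)$ grows and $B_\theta(k)$ shrinks.*
2. *$A_\theta(k)\subseteq A_{\theta+1}(k+1)$.*
3. *Let $e\le f$. At time $\theta$, let $a$ be the left end of the $e$-th straddling token and $b$ the right end of the $f$-th. The contexts in which $a$ and $b$ are both alive at time $\theta$ are exactly $A_\theta(e)\times B_\theta(f)$.*

*Proof.* Item 1 is immediate. If $(i',j)$ and $(i,j)$ share an alive cut, they agree to its right by Corollary 3.2(a). So for $i'\in A_\theta(k)$ they share both ends of the $k$-th straddling token. The next step examines only one position, so one of these ends remains shared. This proves item 2.

By Corollary 3.2(b), the contexts in item 3 form a product $A'\times B'$, which contains $(i,j)$. Thus $i'\in A'$ exactly when $a$ and $b$ are alive in $(i',j)$. By the agreement just noted, this is equivalent to $i'\in A_\theta(e)$. The argument for $B'$ is symmetric. ∎

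**Regular Windows.** Let $K=3s^2$. A *window* is a pair $(e,f)$ with $e\ge0$ and $f=e+K\le d-1$. Time $\theta$ is *flat* in this window if $\alpha_\theta(e)=\alpha_\theta(f)$ and $\beta_\theta(e)=\beta_\theta(f)$. At a flat time the window has one $\alpha$-level and one $\beta$-level. Time $0$ is flat, because then $A_0(k)=C_0$ and $B_0(k)=C_d$.

The context is *regular* in the window if time $T$ is flat and, between any two consecutive flat times, at most one of the two levels changes.

**Claim 5.3.** *Each context is irregular in at most $4K\lambda^2$ windows.*

*Proof.* If time $T$ is not flat, then $\alpha_T(e)<\ell\le\alpha_T(f)$ for some level $\ell$, or the analogous statement holds for $\beta$. By monotonicity in $k$, this happens in at most $2K\lambda$ windows.

Call step $\theta$ a *left step* with threshold $\ell$ if $\alpha_\theta(e)<\ell\le\alpha_{\theta-1}(f)$. Call it a *right step* with threshold $\ell'$ if $\beta_\theta(f)<\ell'\le\beta_{\theta-1}(e)$.

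Suppose both levels change between two consecutive flat times. A step where $\alpha(e)$ drops is a left step, and a step where $\beta(f)$ drops is a right step, so both kinds occur in this interval. If the interval has more than one step, each of its steps begins or ends at a non-flat time. By Claim 5.2(1), each is then a left or right step. In either case there are a left step $\theta$ and a right step $\theta'$ with $|\theta-\theta'|\le1$.

Fix the thresholds $\ell$ and $\ell'$. Suppose windows $(e_1,f_1)$ and $(e_2,f_2)$ with $e_2\ge f_1+3$ have such steps $\theta_1,\theta_1'$ and $\theta_2,\theta_2'$. Then
$$\beta_{\theta_2'-1}(f_1)\ge\beta_{\theta_2'-1}(e_2)\ge\ell'>\beta_{\theta_1'}(f_1).$$
Hence $\theta_2'\le\theta_1'$, and so $\theta_2\le\theta_1+2$. Applying Claim 5.2(2) three times gives
$$\alpha_{\theta_2}(e_2)\ge\alpha_{\theta_1+2}(f_1+3)\ge\alpha_{\theta_1-1}(f_1)\ge\ell .$$
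This contradicts the choice of $\theta_2$. Thus each pair of thresholds accounts for at most $K+3$ windows. Finally, $(K+3)\lambda^2+2K\lambda\le4K\lambda^2$. ∎

**Snapshots.** We now fix a window $(e,f)$ and let the context vary. The *snapshot* of a context at time $\theta\le T$ is the triple $X=(\theta,a,b)$, with $a$ and $b$ as in Claim 5.2(3).

By Corollary 3.2(a), $X$ determines the alive cuts in $[a,b]$ at all times up to $\theta$. It therefore determines all earlier snapshots. So the snapshots form a tree, rooted at the unique snapshot $X_0$ of time $0$, and each context follows one path of this tree. The snapshot also determines the straddling tokens for $e\le k\le f$. By Claim 5.2(3), it thus determines $A_\theta(k)$ and $B_\theta(k)$ for these $k$. Hence flatness and levels are properties of snapshots.

The contexts with snapshot $X$ form the product $A(X)\times B(X)$, where $A(X)=A_\theta(e)$ and $B(X)=B_\theta(f)$. Two snapshots are *incomparable* if neither lies on the path from the root to the other. Incomparable snapshots share no context.

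For $e<k\le f$, let $S_k(X)$ be the set of alive cuts in $C_k$. Define the *density*
$$\mu(X)=\prod_{k=e+1}^f|S_k(X)|^{1/K}\ \ge 1 .$$
The sets $A(X)$, $B(X)$ and $S_k(X)$ all shrink down the tree. By Hölder's inequality, every family $\mathcal X$ of snapshots satisfies
$$\sum_{X\in\mathcal X}\mu(X)\le\prod_{k=e+1}^f\Big(\sum_{X\in\mathcal X}|S_k(X)|\Big)^{1/K}.\tag{1}$$
We say that $X$ and $Y$ *meet* at $k$ if $S_k(X)\cap S_k(Y)\ne\emptyset$.

**Claim 5.4.** *Let $X$ and $Y$ be incomparable flat snapshots.*

1. *If they have the same $\alpha$-level and $B(X)\cap B(Y)\neq\emptyset$, they meet nowhere. The same holds if they have the same $\beta$-level and $A(X)\cap A(Y)\ne\emptyset$.*
2. *If both their levels agree, they meet at no more than one index.*

*Proof.* Assume that $X$ has the earlier time $\theta$, and let $A_\theta(k)$ and $B_\theta(k)$ be the sets determined by $X$. We use the fact that two sets of size at least $2^\alpha$ must intersect if they lie in a set of size less than $2^{\alpha+1}$.

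For item 1, suppose they share a cut $p$ in one of the columns, and take $j\in B(X)\cap B(Y)$. For $i\in A(X)$ and $i'\in A(Y)$, the cut $p\le z_f$ is alive at time $\theta$ in both $(i,j)$ and $(i',j)$. Hence $A(Y)\subseteq A_\theta(f)$. Also $A(X)\subseteq A_\theta(f)$, and $|A_\theta(f)|<2^{\alpha+1}$ because $X$ is flat. So $A(X)$ and $A(Y)$ intersect, and the snapshots share a context, a contradiction. The other case uses $p>z_e$ and $B_\theta(e)$ in the same way.

For item 2, suppose they meet at $k<k'$. At time $\theta$, every context of $X$ or $Y$ has both shared cuts alive. By Corollary 3.2(a), all these contexts have the same $k$-th straddling token. They therefore lie in $A_\theta(k)\times B_\theta(k)$, whose sides have size less than $2^{\alpha+1}$ and $2^{\beta+1}$. So $A(X)$ intersects $A(Y)$ and $B(X)$ intersects $B(Y)$, again a contradiction. ∎

**Counting by Stages.** Let $X$ be a flat snapshot with time less than $T$. Follow each regular context of $X$ to the first later flat snapshot that has time $T$ or density less than $\mu(X)/s$. Let $\mathcal N(X)$ be the set of snapshots reached. The stopping rule depends only on snapshots, so these are pairwise incomparable.

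**Claim 5.5.** $\displaystyle\sum_{X'\in\mathcal N(X)}\mu(X')\le4\lambda^3\mu(X)$.

*Proof.* For $X'\in\mathcal N(X)$, let its *predecessor* be its nearest flat proper ancestor. The predecessor is $X$ or a descendant of $X$, and it has density at least $\mu(X)/s$. By regularity, it shares a level with $X'$. The *type* of $X'$ records which level is shared (choosing one if both are), its value, and the values of the other level at $X'$ and at its predecessor. There are at most $2\lambda^3$ types. We show that each contributes at most $2\mu(X)$.

Fix a type, and assume by symmetry that $\beta$ is shared. Among the predecessors of snapshots of this type, let $\mathcal Y$ consist of those that have no other such predecessor as an ancestor. The members of $\mathcal Y$ are flat and pairwise incomparable, and they have equal levels. Every $X'$ of this type descends from one of them.

*Below one member of $\mathcal Y$.* Fix $Y\in\mathcal Y$, and consider the snapshots $X'$ of this type below it. Each has $B(X')\subseteq B(Y)$ and $|B(X')|\ge2^\beta>|B(Y)|/2$, so any two of these sets intersect. The snapshots also have the same $\alpha$-level. By Claim 5.4(1), for each $k$ the sets $S_k(X')$ are disjoint subsets of $S_k(Y)$. By (1), their densities sum to at most $\mu(Y)$.

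*Summing over $\mathcal Y$.* Suppose that $\sum_{Y\in\mathcal Y}\mu(Y)>2\mu(X)$. Each term is at least $\mu(X)/s$, so some subfamily $\mathcal Y'$ with at most $2s+1$ members already has a sum above $2\mu(X)$. Let $n_k$ be the number of pairs in $\mathcal Y'$ that meet at $k$. By Claim 5.4(2),
$$\sum_kn_k\le\binom{2s+1}{2}\le K .$$
A cut of $C_k$ that lies in $g$ of the sets $S_k(Y)$ has $g\le1+\binom g2\le1+n_k$. Hence $\sum_{Y\in\mathcal Y'}|S_k(Y)|\le(1+n_k)|S_k(X)|$. Now (1) and the AM–GM inequality give
$$\sum_{Y\in\mathcal Y'}\mu(Y)\le\mu(X)\prod_k(1+n_k)^{1/K}\le\mu(X)\Big(1+\frac1K\sum_kn_k\Big)\le2\mu(X),$$
a contradiction. ∎

*Proof of Theorem 5.1.* In a window $(e,f)$, start from $\{X_0\}$. In each round, replace every snapshot $X$ of time less than $T$ by $\mathcal N(X)$. A snapshot that has not reached time $T$ after $g\ge1$ rounds has density less than $c/s^g$. Since densities are at least $1$, all snapshots have time $T$ after $\lfloor\log_sc\rfloor+1$ rounds.

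By Claim 5.5, their densities sum to at most $F\mu(X_0)$. So the regular contexts have at most
$$F\mu(X_0)\le\frac FK\sum_{k=e+1}^f|C_k|$$
distinct final snapshots $(T,a,b)$. Let $E_{e+1}$ be the set of their pairs $(a,b)$. At most $K$ indices $k$ are not of the form $e+1$, and for these we put $E_k=\emptyset$.

Item 1 holds because $a\le z_e$ and $b>z_f\ge z_{e+2}$. Item 2 holds because each $C_k$ is counted in at most $K$ windows. Item 3 follows from Claim 5.3, since $4K\lambda^2+K\le\kappa$. ∎

### 5.2 The Data Structure

The algorithm never computes the sets $E_k$. It caches all answers, and Theorem 5.1 bounds the number of cache misses.

*Proof of Theorem 1.3.* Let $L=\log_2N$ and $D=\lceil2^{L^{2/3}}\rceil$.

**Representation.** A stored string that is a fragment is kept by name. Any other string is divided into cells, and its leaves are kept in a B-tree. Internal nodes have at most $2D$ children, and those other than the root have at least $D$. The height is at most $H=O(L^{1/3})$, and each node represents a span.

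A node stores its first two and last two cells. It also stores the length and $\eta$-value of its text, and of its text with one or two cells removed from either end. These data follow from those of its children in $\tilde O(D)$ time. Given the node's environment, they yield in the same time all positions and environments that Stitch needs.

Each node has a cache. It is keyed by the environment and by the offsets of $i$ and $j$ within their cells, so it stays valid when the text outside the node changes. On a miss, the node computes the answer by Stitch, or by Lemma 3.4 if it is a leaf. Answers are never modified.

**Loads and Updates.** A load applies Claim 3.5 and builds the tree. An update changes $O(1)$ cells: any leftover fragments are regrouped by Claim 3.5, together with an adjacent cell if there is one. The usual B-tree operations then create $O(H^2)$ nodes. A node whose span or children change counts as new and starts with an empty cache.

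**Queries.** Consider a query with $k$ substrings. In each substring that contains at least four whole cells, keep the run of whole cells without the first and the last. Each run is covered by $O(DH)$ stored nodes.

The rest of the query string consists of $O(k)$ fragments. If there is no run, use Corollary 4.4. Otherwise, every gap before, between or after the runs contains a whole cell, so Claim 3.5 divides it into cells. Add sentinels and run Stitch. Its children are the $O(kDH)$ stored nodes and $O(k)$ temporary leaves.

Correctness follows from Lemmas 3.3 and 4.3 by induction on the height. The handle has depth $O(H)$, so binary search on its prefix sums answers each access in $\tilde O(1)$ time.

**Performance.** Let $Z$ be the sum of $\sum_k|C_k|$ over all stored internal nodes ever created. A load of length $n'$ contributes $O(n')$ per height, and an update contributes $O(H^2Dt)$. Thus $Z=\tilde O(n+tUD)$.

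Let $Y_h$ be the total number of misses at stored nodes of height $h$. Fix a node of height $h\ge1$ and an environment. Apply Theorem 5.1 to its labelled text and its columns $C_0,\dots,C_d$, with $c=3t$ and $s=\lceil2^{L^{1/3}}\rceil$. Consider a miss $(i,j)$ at this node and a child $v_k$. There are two cases.

- Some pair of $E_k$ lies in $P(i,j)$. By Corollary 3.2(a), this pair determines the pivots of $C_k$ and $C_{k+1}$ at all times. By Lemma 4.3, the requests to $v_k$ belong to a set of size $O(\log N)$ that depends only on the pair. The child's cache lasts at least as long as the parent, so each such request misses at most once. By item 2 of Theorem 5.1, this case causes $O(LFZ)$ misses over all nodes and environments.
- No pair of $E_k$ lies in $P(i,j)$. This holds for at most $\kappa$ children, which together receive $O(\kappa L)$ requests.

Queries also make $\tilde O(QD)$ requests directly. Therefore
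$$Y_{h-1}\le O(\kappa L)\,Y_h+O(LFZ)+\tilde O(QD),\qquad Y_{H+1}=0 .$$
It follows that $\sum_hY_h\le O(\kappa L)^{H}\cdot\tilde O(FZ+QD)$. Each miss costs $\tilde O(D)$ time, apart from the misses it causes.

Since $\lambda=O(L)$, we have $\kappa=2^{O(L^{1/3})}$ and $F=2^{O(L^{2/3}\log L)}$. Hence $O(\kappa L)^H=2^{O(L^{2/3})}$. Building nodes and running the top-level calls to Stitch take a further $\tilde O(D(n+U+Q))$ time. The total is
$$(n+tU+Q)\,2^{O(L^{2/3}\log L)} .\qquad∎$$

**Remark 5.6.** For very small $t$ it is better to take $D=2$. Each node has only $O(|C_0||C_d|)$ possible requests, which gives total time $\tilde O(tn+t^2U+Q)$. It remains open whether $\tilde O(t)$ update time is possible, and whether Theorem 1.3 can be made worst-case.

## Statement on AI Usage

This paper was written by an AI system. The proofs have not been machine-checked, and the algorithms have not been implemented.

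## A Omitted Proofs

*Proof of Lemma 3.3.* Label a letter $(\tau,y)$ if it is the $y$-th letter of a special token $\tau$ isolated by $\mathrm{Seg}$. Otherwise label it *initial* if it begins a pretoken, and *plain* if it does not. The correct labelling is the unique one that satisfies three conditions:

- The special letters form whole special tokens, each the longest one starting at its position.
- No special token starts at a non-special letter.
- The initial letters divide each maximal non-special run into parts, each the longest prefix matching $R$ of what remains of the run.

These conditions are definable in monadic second-order logic, so the correctly labelled strings form a regular language. See [Nid26b] for this view of tokenizers.

Take a DFA for this language. Let $\eta(u)$ be the Boolean matrix recording which states lead to which under some labelling of $u$. The label of $a$ in $uav$ is the unique label on a transition from a state reachable through $u$ to a state from which $v$ can be accepted. It depends only on $\eta(u)$, $a$ and $\eta(v)$.

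For a token $\rho$, write $\hat\rho$ for its copy whose first letter is initial and whose other letters are plain. Write $\rho$ for its entirely plain copy. Replace each rule $(\rho,\pi)$ by $(\hat\rho,\pi)$ followed by $(\rho,\pi)$. No right operand begins with an initial letter, so no merge joins two pretokens. The first new rule applies only at the start of a pretoken, which the original pass also treats first. Thus the two rules reproduce that pass.

Finally, add rules that assemble the labelled letters of each special token from left to right. All tokens remain canonical. ∎

*Proof of Lemma 3.4.* Item 1 is a lookup in tables of size $m\,\mathrm{poly}(t)$. For item 2 we adapt the interval encoding and centroid search of [JG26] to a token that grows on both sides.

**Two Tokens.** We first compute when the cut between tokens $\rho$ and $\pi$ dies in the string $\rho\pi$. Let $\mathrm{last}_r(\rho)$ be the last token of the string $\rho$ after $r$ rules, and define $\mathrm{first}_r(\pi)$ similarly. Since each pass goes from left to right, the cut dies under the least $r$ whose rule is $(\mathrm{last}_r(\rho),\mathrm{first}_{r-1}(\pi))$.

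Sort the tokens lexicographically by $(\mathrm{last}_0,\dots,\mathrm{last}_m)$. By Corollary 3.2(a), each entry of this sequence determines all earlier entries. So the tokens with a given value of $\mathrm{last}_r$ form an interval. The same holds for $\mathrm{first}_r$ in a second order. Each sequence changes value fewer than $t$ times, so the orders and the intervals for all rules can be built in $\tilde O(m)\,\mathrm{poly}(t)$ time.

Each rule is now a rectangle in the product of the two orders, and we want the rectangle of least index that contains $(\rho,\pi)$. A two-level segment tree finds it in $\tilde O(1)$ time after $\tilde O(m)$ preprocessing.

By Lemma 3.1, the cut between arbitrary strings $u$ and $v$ dies under the same rule as the cut between the last token of $u$ and the first token of $v$.

**Several Pieces.** We use induction on the number of pieces. Write $w=uv$, where $v$ is the last piece, and let $z=|u|$. By induction we can divide any prefix of $u$, and hence find its last token. Every nonempty suffix of $v$ is a piece, so its first token is tabulated.

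If $z$ survives, return the division of $u$ followed by $v$. Otherwise it suffices to find the final token $w[p:q]$ with $p<z<q$. We then return the division of $w[0:p]$, followed by $w[p:q]$ and $w[q:|w|]$, omitting empty parts.

A *pointed token* is a pair $(\tau,o)$ with $0<o<|\tau|$. We arrange the $O(mt)$ pointed tokens in a tree. If $o$ is the cut between the two operands of $\tau$, the parent is a root $\bot$. Otherwise the parent is the operand containing $o$, pointed at the same cut. The tokens that cover $z$ during the process on $w$ form a path down from $\bot$. We seek the end of this path.

To test whether $(\tau,o)$ lies on the path, put $p=z-o$ and $q=p+|\tau|$. Check that $w[p:q]=\tau$ by comparing $O(1)$ names. Then apply Lemma 3.1 to $0,p,q,|w|$, omitting repeated cuts. The text $w[p:q]$ evolves alone until the first of $p$ and $q$ dies. We find that step by pairing $\tau$ with the last token of $w[0:p]$ and with the first token of $w[q:|w|]$.

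The node is on the path exactly when $\tau$ is completed before that step. In that case, the step is the merge that produces the next node of the path. If neither cut dies, the node is the end of the path. For $\bot$, the next node is given by the rule that deletes $z$.

Precompute a centroid decomposition of the tree, and test the centroid of the current component. If it is off the path, continue in the component containing its parent. If it is on the path but is not the end, continue in the component containing the next node. The end of the path always remains in the current component, so $O(\log N)$ tests find it. Each of the $O(1)$ levels of the induction multiplies the time by $O(\log N)$, and the total is $\tilde O(1)$. ∎
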